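\documentclass[12pt]{iopart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\par\noindent\textit{Proof.}\ }{\hfill$\square$\par\medskip}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\crad}{\mathrm{crad}}
\newcommand{\hF}{{}_2F_1}

\begin{document}

\title{Corrections to the factorization of percolation correlations on the torus and in open domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ziff, Simmons and Kleban found numerically that the ratio $R=P_3/(P_2P_2P_2)^{1/2}$ of critical connection probabilities falls below the Delfino--Viti constant $C_1$ on a torus, and rises above it with open boundaries. In this paper we prove both effects for small triangles of every shape, for site percolation on the triangular lattice. The deviation is of order exactly $\epsilon^{5/4}$ in the size $\epsilon$ of the triangle. Up to one positive constant for each boundary condition, we find its amplitude in closed form. It is a hypergeometric function of the triangle, multiplied by $|\eta(\tau)|^{5/2}$ on a torus of modulus $\tau$ and by a power of the conformal radius in a domain. In addition, we reduce $C_1$ to a finite product of Gamma values.
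\end{abstract}

\maketitle

\section{Introduction}

Connection probabilities are the correlation functions of percolation. Let $P_n(z_1,\ldots,z_n)$ be the probability that $n$ points lie in one cluster. At criticality on the plane, $P_2$ decays as $|z_1-z_2|^{-5/24}$, with a lattice-dependent amplitude that cancels in the ratio \cite{KSZ}
\begin{equation}
R:=\frac{P_3(z_1,z_2,z_3)}{\sqrt{P_2(z_1,z_2)P_2(z_1,z_3)P_2(z_2,z_3)}}\ .
\end{equation}
Delfino and Viti \cite{DV} predicted that the continuum limit of $R$ is $C_1=1.022013\ldots$. Ziff, Simmons and Kleban \cite{ZSK} confirmed this numerically on large tori and wrote $C_1$ as a single integral. They also saw $R$ rise above $C_1$ in a square with open (free) boundaries, and fall below it on a torus. For equilateral triangles on the torus, the deficit grew roughly as the power $1.3$ of the side.

The planar statement is now a theorem for site percolation on the triangular lattice. Camia \cite{Camia} proved that the normalized $P_n$ have conformally covariant limits, so that $R$ tends to a constant. Ang, Cai, Sun and Wu \cite{ACSW} proved that this constant is $C_1$.

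The torus deviation was studied by Javerzat, Picco and Santachiara \cite{JPS2,JPS3} using conformal field theory (CFT). Assuming a spectrum and fusion rules, they attributed it to the energy field, of dimension $5/4$. They computed the three-point amplitude through descendant level two, and found $R<C_1$ for the isosceles triangles they evaluated. Related recent work treats torus one-point functions \cite{RRJ}, disc two-point functions \cite{JSW} and planar four-point functions \cite{CF,Boot}; in particular, Camia and Feng \cite{CF} exhibit the dimension $5/4$ rigorously on the plane. We know of no earlier proof of the size or the sign of $R-C_1$.

In this paper we determine the leading deviation without CFT assumptions. Sites of the triangular lattice of mesh $\delta$ are black or white with probability $1/2$, and $P_n$ refers to black clusters. The system $X$ is either a Jordan domain $D\ni0$ with open boundary, or a torus $T=\CC/\Lambda$. Here $\Lambda=\mathbb{Z}\omega_1+\mathbb{Z}\omega_2$, the modulus $\tau=\omega_2/\omega_1$ has positive imaginary part, and the periods are rounded to lattice vectors. Quantities without the superscript $X$ refer to the plane.

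Put $z_{ij}=z_i-z_j$ and $\gamma(x)=\Gamma(x)/\Gamma(1-x)$, and define
\begin{eqnarray}
\fl f(x):=\Big|\hF\Big(-\frac58,\frac18;\frac14;x\Big)\Big|^2+\mu|x|^{3/2}\Big|\hF\Big(\frac18,\frac78;\frac74;x\Big)\Big|^2,\label{f}\\
\fl \mu:=\frac{25}{36}\gamma(1/4)^2\gamma(5/8)\gamma(7/8)\approx0.5321,\\
\fl F_2:=|z_{12}|^{5/4},\qquad F_3:=|z_{12}|^{5/4}f(z_{32}/z_{12}),\qquad \Phi:=\frac12\sum_{i<j}|z_{ij}|^{5/4}-F_3 .
\end{eqnarray}
Let $\eta$ be the Dedekind function and $\crad$ the conformal radius.

\begin{theorem}\label{main}
There are absolute constants $K,K',c>0$ with the following property. Set
\begin{equation}
{\cal E}_T=K\left|\frac{2\pi\eta(\tau)^2}{\omega_1}\right|^{5/4},\qquad {\cal E}_D=-K'\,\crad(D,0)^{-5/4}.\label{amp}
\end{equation}
For fixed $X$, fixed distinct points $z_i$ and $n=2,3$, as $\epsilon\to0$,
\begin{eqnarray}
\lim_{\delta\to0}\frac{P_n^X(\epsilon z)}{P_n(\epsilon z)}=1+{\cal E}_XF_n(z)\,\epsilon^{5/4}+O(\epsilon^{5/4+c}),\label{Pn}\\
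\lim_{\delta\to0}R^X(\epsilon z)=C_1\left[1-{\cal E}_X\Phi(z)\,\epsilon^{5/4}+O(\epsilon^{5/4+c})\right].\label{RX}
\end{eqnarray}
Moreover, $\Phi>0$ for every triple of distinct points.
\end{theorem}

Thus factorization fails on every torus and in every open domain, with opposite signs and the same dependence on the triangle. We do not evaluate $K$ or $K'$. In the Appendix we show that
\begin{equation}
C_1=2^{-19/24}\sqrt3\ \frac{\Gamma(3/8)}{\Gamma(5/8)}\left[\frac{\Gamma(1/4)}{\Gamma(3/4)}\right]^{1/2}\left[\frac{\Gamma(2/3)}{\Gamma(1/3)}\right]^{3/2}.\label{C1}
\end{equation}

\section{Method and results}

We first factor the correction into a planar pivotal probability and a quantity that depends only on $X$. We then show that both the planar factor and the torus factor obey the level-two null-vector equation of CFT \cite{BPZ}. The equation holds exactly when four or six interfaces approach the pivotal site, and eight are too rare to affect it. Finally we solve the equation.

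\subsection{Polygons and known properties}

Let $B_r=[-r,r]^2$. Radii are fixed before $\delta\to0$, and we suppress rounding to the lattice. Let $\pi_1(r,r')$ be the probability of a black arm from $B_r$ to $\partial B_{r'}$. For even $j$, let $\pi_j(r,r')$ be that of $j$ arms of alternating colours.

A $2N$-gon is a simply connected domain bounded by $2N$ monochromatic paths of alternating colours. These are its sides, and they meet at its corners. We speak of quads ($N=2$) and hexagons ($N=3$). Interfaces join the corners in pairs, forming the link pattern. A site is pivotal for a quad if its colour decides the pattern.

To \emph{explore from $B_\ell$ to $B_r$}, follow every interface that enters $B_\ell$ until it hits $B_r$ or leaves $B_\ell$. If $2N>0$ of them hit $B_r$, the unexplored component $\Omega\supset B_r$ is a $2N$-gon. The colours in $\Omega$ remain independent and unbiased given everything outside it.

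For a quad $\Omega\supset B_r$, let ${\cal A}_r$ be the event that every side is joined to $B_r$ by an arm of its own colour, and let $p_r(\Omega)$ be its probability. On ${\cal A}_r$, following the four interfaces to $B_r$ leaves a smaller quad $\Omega^{(r)}$.

We use four known facts.

\begin{itemize}
\item[(A)] \emph{Arms} \cite{SW,Nolin}. Arm probabilities are quasi-multiplicative, and arms can be separated and extended at a bounded cost. For $j=4,6,8$, $\pi_j(r,r')=(r/r')^{(j^2-1)/12+o(1)}$.

\item[(B)] \emph{Four-arm coupling} (\cite{GPS}, section 3; see also \cite{DGLZ}). There is $k>0$ such that, for any two quads containing $B_\rho$, the laws of $\Omega^{(r)}$ given ${\cal A}_r$ differ by at most $C(r/\rho)^k$ in total variation, uniformly in small $\delta$.

\item[(C)] \emph{Scaling limit} \cite{Smirnov,CN,KS,GPS}. The interfaces converge jointly to a conformally invariant limit, and an interface from a corner converges to SLE$_6$. Polygons obtained by exploration converge in the Carath\'eodory sense, with distinct limiting corners.

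\item[(D)] \emph{One-arm coupling} (\cite{GPS}, section 5; \cite{Camia}). Let $U$ be a smooth Jordan neighbourhood of $z$. Take two connected sets within distance $d$ of $z$, and condition on either being joined to $\partial U$ by a black path. The two laws can be coupled to share a black circuit in $U$ around both sets, and to agree outside it, with probability tending to $1$ as $d\to0$, uniformly in $\delta$. Also, $\mathbb{P}(z\leftrightarrow\partial U)/\pi_1(\delta,1)\to\mathrm{const}\cdot\crad(U,z)^{-5/48}$.
\end{itemize}

We need (C) also for conformal maps between multiply connected regions of the plane or of tori. Cut such a region into small piecewise smooth cells. The limits in the cells are independent and conformally invariant. By the gluing theorem of Schramm and Smirnov \cite{SS}, the limit in a simply connected union of cells is a measurable function of the limits in those cells. Conformal invariance in that union shows that this function commutes with the map. Such unions cover the region with overlaps, so the joint law is unique and invariant. (The crossing data used in \cite{SS} and the interfaces determine each other \cite{GPS,HS}.) Together with (D), this gives the existence of the limits in (\ref{Pn}).

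\subsection{Reduction to pivotal sites}

On the plane, let $Q_n(z;w)$ be the probability that the colour of $w$ decides whether $z_1,\ldots,z_n$ lie in one black cluster. Let $S$ be the probability that four alternating arms join $0$ to $1$.

In a domain, let $V_D$ be minus the probability that four alternating arms join $0$ to $\partial D$. On a torus, the \emph{rank} of a configuration is the dimension ($0$, $1$ or $2$) of the span of the homology classes of its black cycles. Let $V_T$ be the expected increase of the rank when $0$ turns from white to black.

The rank is monotone. It strictly increases if two black arms from $0$ close into a cycle of class $\omega_1$ and two white arms close into one of class $\omega_2$. It can change only if $0$ has four long alternating arms. Hence (A) gives
\begin{equation}
V_T\asymp-V_D\asymp\pi_4(\delta,1),\qquad S\asymp\pi_4(\delta,1)^2.\label{sizes}
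\end{equation}

\begin{lemma}\label{reduce}
For some $c>0$, uniformly in small $\delta$,
\[
\frac{P_n^X(\epsilon z)}{P_n(\epsilon z)}=1+\frac{V_X}{2S}\,\frac{Q_n(\epsilon z;1)}{P_n(\epsilon z)}+O(\epsilon^{5/4+c}).
\]
\end{lemma}

\begin{proof}
Fix $\ell<1/4$ such that $B_{2\ell}$ embeds in $X$. Put $r=\epsilon(1+2\max|z_i|)$ and $\rho=\sqrt\epsilon$. Write $P_n=P_n(\epsilon z)\asymp\pi_1(\delta,\epsilon)^n$.

For a quad $\Omega\supset B_\rho$, let $\sigma_0(\Omega)$ be the probability that $0$ is pivotal. Let $\sigma_n(\Omega)$ be the probability that the points are \emph{split}: the black sides are not joined inside $\Omega$, each point is joined to one of them, and both are used. Each of these two events implies ${\cal A}_r$, and is then equivalent to the same event in $\Omega^{(r)}$. Given $\Omega^{(r)}$, their probabilities are at most $C\pi_4(\delta,r)$ and $CP_n$ respectively.

Let $\Omega^*$ be $B_1$ with alternately coloured sides, and put $u_m=\sigma_m(\Omega^*)/p_r(\Omega^*)$. Then $u_0\asymp\pi_4(\delta,r)$ and $u_n\le CP_n$. By (B),
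\begin{equation}
\fl \sigma_0(\Omega)=p_r(\Omega)\,u_0\,[1+O((r/\rho)^k)],\qquad \sigma_n(\Omega)=p_r(\Omega)\,[u_n+O(P_n(r/\rho)^k)].\label{mix}
\end{equation}
With $\lambda=u_n/u_0\le CP_n/\pi_4(\delta,r)$, which does not depend on $\Omega$, this gives
\begin{equation}
\sigma_n(\Omega)=\lambda\sigma_0(\Omega)+O\big(P_n\pi_4(r,\rho)(r/\rho)^k\big).\label{prop}
\end{equation}

Use the same colours in $B_\ell$ for $X$ and for the plane, and explore from $B_\ell$ to $B_\rho$. The exterior of $B_\ell$ affects the connection only if every point has a black arm and four alternating arms join $B_r$ to $\partial B_\ell$. So $N\le1$ contributes nothing to $P_n^X-P_n$, and $N\ge3$ contributes at most
\begin{equation}
CP_n\pi_4(r,\rho)\pi_6(\rho,\ell)=O(P_n\epsilon^{5/4+c}).\label{six}
\end{equation}
When $N=2$, let $b_X$ and $b_X^*$ indicate that the black sides, respectively the white sides, are joined in $X\setminus\Omega$. The exterior matters only if the points are split, and they are then connected exactly when $b_X=1$. By (\ref{prop}),
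\[
P_n^X-P_n=\lambda\,\EE[(b_X-b_\CC)\sigma_0(\Omega);N=2]+O(P_n\epsilon^{5/4+c}).
\]
Exchanging the colours preserves $\sigma_0$ and swaps $b$ with $b^*$. Planar duality gives $b_\CC+b_\CC^*=1$. The expectation is therefore half of
\begin{equation}
\EE[(b_X+b_X^*-1)\sigma_0(\Omega);N=2].\label{defect}
\end{equation}

We claim that (\ref{defect}) is the contribution of $N=2$ to $V_X$. In $D$, the factor $b+b^*-1$ is $-1$ if all four sides are joined to $\partial D$, and is $0$ otherwise. This proves the claim there.

On $T$, Euler's relation (cf.\ \cite{MZ}) reads $\mathrm{rank}=1+n_{\rm b}-n_{\rm w}-\chi$. Here $n_{\rm b}$ and $n_{\rm w}$ count the black and white clusters, and $\chi$ is the Euler characteristic of the black set. The rank depends on the interior of $\Omega$ only through the link pattern. So fill $\Omega$ with white and add a black strip between its black sides. This changes $n_{\rm b}$ by $b-1$, $n_{\rm w}$ by $1-b^*$ and $\chi$ by $-1$. The rank changes by $b+b^*-1$, as claimed.

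The rest of $V_X$ is $O(\pi_4(\delta,\rho)\pi_6(\rho,\ell))$, and $\lambda$ times this is bounded by (\ref{six}). Hence
\[
P_n^X-P_n=\lambda V_X/2+O(P_n\epsilon^{5/4+c}).
\]

Now repeat the comparison for two planar systems, with the site $1$ black in one and white in the other. When $N=2$, the two values of $b$ differ and $0$ is pivotal exactly when four alternating arms join $0$ to $1$. Every term, errors included, requires four arms from $1$ to distance $\ell$, independently of $B_\ell$. Thus
\[
Q_n(\epsilon z;1)=\lambda S+O\big(\pi_4(\delta,1)P_n\epsilon^{5/4+c}\big).
\]
Eliminating $\lambda$ and using (\ref{sizes}) proves the lemma.
\end{proof}

\subsection{Pivotal sites in quads and hexagons}

Map a polygon $\Omega\ni w$ to the unit disc, sending $w$ to $0$ and the corners to $x_1,x_2,\ldots$ in cyclic order. Put $\psi=\prod_{i<m}|x_i-x_m|^{1/3}$. For quads and hexagons respectively, define
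\begin{eqnarray}
\fl G(\Omega,w)=\crad(\Omega,w)^{-5/4}\,\psi(x_1,\ldots,x_4),\label{G}\\
\fl G_j(\Omega,w)=\crad(\Omega,w)^{-5/4}\,\frac{\psi(x_1,\ldots,x_6)}{\mathrm{B}(1/3,1/3)}\int_{x_j}^{x_{j+1}}\prod_{i=1}^6|u-x_i|^{-2/3}|du|,\label{Gj}
\end{eqnarray}
where $j\in\mathbb{Z}/6\mathbb{Z}$ and the integral is along the circle. Formula (\ref{G}) corresponds to Zhan's two-curve Green's function at $\kappa=6$ \cite{Zhan}. Formula (\ref{Gj}) is a Coulomb gas integral of the kind used in \cite{DF,Dub}. We need three properties of these functions.

(a) \emph{Differential identities.} Let $g$ map $\Omega$ to the upper half-plane, with $\zeta=g(w)$. Up to constants, $G$ and $G_j$ equal $|g'(w)|^{5/4}Z$ and $|g'(w)|^{5/4}\int Z\,du$, where
\[
Z=\prod_{a<b}(\xi_a-\xi_b)^{e_ae_b/3}.
\]
The points $\xi_a$ are the images of the corners (charge $e=1$), the points $\zeta,\bar\zeta$ (charge $-3/2$) and, for a hexagon, $u$ (charge $-2$). Their weights $h_a=e_a(e_a-1)/6$ are $0$, $5/8$ and $1$. If $e_a=1$ or $-3/2$, then
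\begin{equation}
\fl \frac{3}{2e_a^2}\,\partial_a^2Z={\cal L}_aZ,\qquad {\cal L}_a:=\sum_{b\ne a}\left[\frac{h_b}{(\xi_a-\xi_b)^2}+\frac{\partial_b}{\xi_a-\xi_b}\right].\label{CG}
\end{equation}
Indeed, after division by $Z$, the term $[(\xi_a-\xi_b)(\xi_a-\xi_{b'})]^{-1}$ has coefficient $e_be_{b'}/3$ on both sides. The double poles agree because $2e_a^2+e_a=3$.

The $u$ term of ${\cal L}_aZ$ is $\partial_u[Z/(\xi_a-u)]$, which drops out when the integral is written over a Pochhammer contour. Taking $\xi_a$ to be a corner, It\^o's formula shows that $G$ and $G_j$ are local martingales for SLE$_6$ grown from that corner.

(b) \emph{A bound.} For $u$ on the circle, let $x_a$ be the corner nearest to $u$, and $x_b$ the corner nearest to $x_a$. For $i\ne a,b$ we have $|x_b-x_i|\le2|x_a-x_i|\le4|u-x_i|$. Also, $|x_a-x_b|^{1/3}\oint|u-x_a|^{-2/3}|u-x_b|^{-2/3}|du|\le C$. Therefore $G_j\le C\,\crad^{-5/4}\max\psi$, the maximum being over sets of four corners. In particular $\crad^{5/4}G_j$ is bounded, and it tends to $0$ if the corners merge into three or fewer points.

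(c) \emph{Loss of two corners.} Let $d=|x_i-x_{i+1}|$, and let $d'$ be the distance from this pair to the other four corners. Suppose that $d/d'\to0$ while those four have distinct limits. Then $G_j$ tends to $G$ of those four corners if $j\in\{i-1,i,i+1\}$, and to $0$ otherwise.

To see this, note that points $u$ farther than $\sqrt{dd'}$ from the pair contribute $O((d/d')^{1/6})$. For nearer $u$, the factors linking the other corners to $u,x_i,x_{i+1}$ cancel asymptotically. After rescaling by $d$, what remains is the integral of $|u(1-u)|^{-2/3}$. This equals $\mathrm{B}(1/3,1/3)$ on each of $(-\infty,0)$, $(0,1)$ and $(1,\infty)$.

\begin{lemma}\label{poly}
There is $\nu_\delta\asymp\pi_4(\delta,1)$ with the following property. Let lattice quads or hexagons converge to $\Omega\ni w$, with distinct corners, and let $Y$ be a function of the link pattern. Then the expected change of $Y$ when $w$ turns from white to black, divided by $\nu_\delta$, has a limit $G^Y(\Omega,w)$. This limit is a multiple of $G$, or a linear combination of the $G_j$, with coefficients depending only on $Y$.
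\end{lemma}

\begin{proof}
Translate $w$ to $0$. Grow the interfaces one after another, each until it hits $B_r$. Halt the whole process if a tip touches a side not adjacent to its corner, or separates $B_r$ from all the other corners. By (a) and (b), $G$ and $G_j$ are martingales for the limiting process, bounded by $Cr^{-5/4}$.

For a quad, the process avoids halting exactly on ${\cal A}_r$, and $G$ vanishes at a halt. So $G(\Omega)=\EE[G(\Omega^{(r)});{\cal A}_r]$. By (B) and (C), in the limit $\delta\to0$,
\[
G(\Omega)/p_r(\Omega)-G(\Omega^*)/p_r(\Omega^*)=O(r^{k-5/4}).
\]
Multiplying by $p_r(\Omega)\le r^{5/4+o(1)}$ shows that $p_r(\Omega)/p_r(\Omega^*)\to G(\Omega)/G(\Omega^*)$ as $r\to0$. By the first equation of (\ref{mix}), $\sigma_0(\Omega)/\sigma_0(\Omega^*)$ has this same limit as $\delta\to0$. This proves the quad case, with $\nu_\delta=\sigma_0(\Omega^*)/G(\Omega^*)$.

In a hexagon, say that $0$ has type $i$ if the interface from $x_i$ reaches $x_{i+1}$ without touching $0$, and the other four reach $0$. Let $E_j$ be the event that the type is $j-1$, $j$ or $j+1$. We show that $\mathbb{P}(E_j)/\nu_\delta\to G_j$. The growth process has three possible outcomes.
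\begin{itemize}
\item It halts and leaves $B_r$ in a quad $\Omega'$. Two adjacent corners $x_i,x_{i+1}$, one of them possibly the tip, have been cut off. Only type $i$ can occur, and it occurs when $0$ is pivotal for $\Omega'$. As the halt is approached, the extremal distance from the side $x_ix_{i+1}$ to the arc from $x_{i+2}$ to $x_{i-1}$ diverges, so (c) applies. Both $G_j$ and the limiting normalized conditional probability of $E_j$ equal $G(\Omega')$ if $j\in\{i-1,i,i+1\}$, and $0$ otherwise.
\item It halts and leaves $B_r$ in a component with at most two corners. Then $E_j$ is impossible, and $G_j\to0$ by (b).
\item All six interfaces hit $B_r$. This has probability at most $r^{35/12+o(1)}$, and both quantities are then at most $r^{-5/4+o(1)}$.
\end{itemize}
Optional stopping and dominated convergence, followed by $r\to0$, prove the claim.

Apart from a six-arm event of probability $o(\nu_\delta)$, $Y$ changes only if $0$ has some type $i$, and then by an amount $y_i$. Types $i$ and $i+3$ are the two steps from the pattern joining all white sides, through a common intermediate pattern, to the pattern joining all black sides. So $y_i+y_{i+3}$ does not depend on $i$. Such vectors are spanned by the indicators of the sets $\{j-1,j,j+1\}$, because consecutive differences of these indicators span the vectors with $y_i+y_{i+3}=0$.
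\end{proof}

\subsection{The null-vector equation}

Let $Y$ be the rank on the torus, or the indicator that $z_1,\ldots,z_n$ are connected on the plane. In the second case choose coordinates in which $B_\ell$ and small discs $U_i\ni z_i$ are disjoint. Explore from $B_\ell$ to $B_r$ and reveal everything outside $\Omega$. Then $Y$ becomes a function of the link pattern of $\Omega$, and this function can be read from the macroscopic interfaces.

On the torus, let $\mathbf E$ denote integration against the limiting law of $(\Omega,Y)$. On the plane, first restrict to the event that $z_i\leftrightarrow\partial U_i$ for all $i$, and divide by $\pi_1(\delta,1)^n$. By (D), the sites $z_i$ may be replaced by small discs in the conditioning. So (C) and (D) show that the limit $\mathbf E$ is a finite measure, conformally covariant with exponent $5/48$ at each $z_i$.

Flip a site $w\in B_{r/8}$. By Lemma \ref{poly} and dominated convergence, every limit point of the expected change of $Y$, normalized by $\nu_\delta$ and these one-arm factors, is
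\begin{equation}
\mathbf E[G^Y(\Omega,w);N\in\{2,3\}]+O(r^{4+o(1)}).\label{rep}
\end{equation}
The error comes from $N\ge4$, and is at most $C\pi_8(r,\ell)\pi_4(\delta,r)/\nu_\delta=r^{21/4-5/4+o(1)}$. Since $r$ is arbitrary, the limits
\[
{\cal V}(\Lambda)=\lim V_T/\nu_\delta,\qquad {\cal Q}_n=\lim Q_n/[\nu_\delta\pi_1(\delta,1)^n]
\]
exist. The same argument, using only quads, applies to $V_D/\nu_\delta$, and to $S/\nu_\delta^2$ on exploring around both $0$ and $1$. It also works with conformal images of the squares. Hence these limits are conformally covariant, with exponent $5/4$ at each flipped site.

We now deform the surface by a Schiffer variation \cite{Schiffer}. Let $v(z)=1/z$ on the plane, and let $v$ be the Weierstrass zeta function on the torus. In both cases $v(z)=1/z+O(z^3)$. Put
\[
\phi_t(z)=z+t\,\vartheta(|z|/r)\,v(z),\qquad |t|\le c_0r^2,
\]
where $\vartheta$ is smooth, $0$ on $[0,1/4]$ and $1$ on $[1/2,\infty)$. On the torus we use this formula in a fundamental domain and extend it quasi-periodically. The new lattice $\Lambda_t$ has periods $\omega_j+t[v(z+\omega_j)-v(z)]$.

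For small $c_0$, $\phi_t-\mathrm{id}$ has a small Lipschitz constant. So $\phi_t$ is a quasiconformal diffeomorphism onto $\CC$ or $\CC/\Lambda_t$. Outside $B_{r/2}$ it is conformal and does not depend on $r$. Define
\[
H(t,w)={\cal V}(\Lambda_t)\qquad\mbox{or}\qquad H(t,w)={\cal Q}_3(\phi_t(z);w)\prod_i|\phi_t'(z_i)|^{5/48}.
\]
Apply (\ref{rep}) on the deformed surface, exploring from $\phi_tB_\ell$ to $\phi_tB_r$. Conformal invariance outside $B_r$ gives, uniformly in $t$ and $w$,
\begin{equation}
\fl H(t,w)=\mathbf E[H_\Omega(t,w);N\in\{2,3\}]+O(r^{4+o(1)}),\qquad H_\Omega(t,w):=G^Y(\phi_t\Omega,w).\label{rept}
\end{equation}
Below, $\partial_t$ and $\partial_w$ are holomorphic derivatives.

\begin{lemma}\label{null}
A derivative of $H_\Omega$ of order $a$ in $(t,\bar t)$ and order $b$ in $(w,\bar w)$ is bounded by $C_{ab}r^{-5/4-2a-b}$, uniformly in $\Omega$. Moreover, $(\partial_t+\frac23\partial_w^2)H_\Omega(0,0)=0$.
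\end{lemma}

\begin{proof}
Let $m_t$ map $\phi_t\Omega$ to the disc, sending $0$ to $0$ and one corner to $1$. By reflection, $m_t\circ\phi_t\circ m_0^{-1}$ extends to a quasiconformal map of the sphere that fixes $0,1,\infty$. By the Schwarz lemma it is conformal on $1/2<|x|<2$. Its dilatation is holomorphic in $t$ inside the disc and in $\bar t$ outside.

By the Ahlfors--Bers theorem \cite{AB}, this map belongs to a holomorphic family in two independent variables $(t,\bar t)$. The family is normalized and uniformly quasiconformal, and $\crad(\Omega,0)\asymp r$. Now $(t,w)$ multiplies each chord length, the arc element and the conformal radius in (\ref{G}) and (\ref{Gj}) by some factor. By compactness and Cauchy's estimates, after decreasing $c_0$, the logarithms of these factors have bounded derivatives in $(t/r^2,w/r)$, however close the corners are. With (b), this proves the bounds.

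For the identity, expand the half-plane map as $g(w)=\zeta+\alpha(w+\alpha_2w^2+\alpha_3w^3+\cdots)$. To first order in $t$, a half-plane map of $\phi_t\Omega$ is
\[
g_t=g+t\left[\frac{\alpha^2}{g-\zeta}-g'v\right]+\bar t\,\frac{\bar\alpha^2}{g-\bar\zeta}\ ,
\]
because this is regular at $0$ and $g_t\circ\phi_t$ is real on $\partial\Omega$. The bracket equals $\alpha[-3\alpha_2+(\alpha_2^2-4\alpha_3)w]+O(w^2)$. Under $\partial_t$, every point $\xi_b$ other than $\zeta$ moves with velocity $\alpha^2/(\xi_b-\zeta)$. Omitting a common factor and the integral over $u$, we find
\begin{eqnarray*}
\partial_tH_\Omega=-\alpha^2{\cal L}_\zeta Z-3\alpha\alpha_2\partial_\zeta Z+\frac58(\alpha_2^2-4\alpha_3)Z,\\
\partial_w^2H_\Omega=\alpha^2\partial_\zeta^2Z+\frac92\alpha\alpha_2\partial_\zeta Z+\frac58\Big(6\alpha_3-\frac32\alpha_2^2\Big)Z.
\end{eqnarray*}
The stated combination is $\alpha^2(\frac23\partial_\zeta^2-{\cal L}_\zeta)Z$, which vanishes by (\ref{CG}).
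\end{proof}

To pass to $H$, give $w,\bar w$ degree $1$ and $t,\bar t$ degree $2$. For small $s$ take $r=s^{2/3}$, and let $M_s$ be the Taylor polynomial of degree $7$ of the expectation in (\ref{rept}). The event $N\ge2$ has mass at most $r^{5/4+o(1)}$. So for $|w|\le s$ and $|t|\le s^2$,
\[
|H-M_s|\le r^{o(1)}\left[(s/r)^8+r^4\right]=O(s^{5/2}).
\]
It follows that the coefficients of degree $d$ in $M_s$ and $M_{s/2}$ differ by $O(s^{5/2-d})$. Summing over dyadic scales, those with $d\le2$ converge at this rate, and the others are $O(s^{5/2-d})$. Hence there is a polynomial $M$ of degree at most $2$ such that
\begin{equation}
H=M+O(|w|^{5/2}+|t|^{5/4}),\qquad \Big(\partial_t+\frac23\partial_w^2\Big)M=0.\label{BPZ}
\end{equation}

\subsection{Correlations on the plane}

The error in (\ref{BPZ}) is locally uniform in the position of the flipped site. By the converse of Taylor's theorem, ${\cal Q}_3$ is $C^2$ in $w$, and hence in all variables by M\"obius covariance. With $y_i=1/(w-z_i)$, equation (\ref{BPZ}) becomes
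\[
\frac23\partial_w^2{\cal Q}_3=\sum_i\Big(\frac5{96}y_i^2+y_i\partial_{z_i}\Big){\cal Q}_3 .
\]
Put $q_n=\lim Q_n/(\nu_\delta P_n)$. This is M\"obius covariant, with exponent $5/4$ at $w$ and $0$ at the $z_i$. Covariance alone gives
\[
q_2=c_2\left|\frac{z_{12}}{(w-z_1)(w-z_2)}\right|^{5/4},
\]
and $c_2>0$ by (A).

The quadratic vector field with values $y_i$ at the $z_i$ has value $\sum y_i$ and derivative $\sum_{i<j}y_iy_j$ at $w$. We use covariance under this field to eliminate the $z_i$ derivatives. Since the limit of $P_3$ is proportional to $\prod_{i<j}|z_{ij}|^{-5/48}$ \cite{Camia}, we obtain
\[
\frac23\partial_w^2q_3+\sum_iy_i\,\partial_wq_3+\Big(\frac{65}{96}\sum_{i<j}y_iy_j-\frac5{96}\sum_iy_i^2\Big)q_3=0 .
\]
The exponents at each $z_i$ are $-5/8$ and $1/8$. Thus $q_3/q_2$, as a function of
\[
x=\frac{(w-z_1)z_{23}}{(w-z_3)z_{21}}\ ,
\]
solves the hypergeometric equation with parameters $(-5/8,1/8;1/4)$. Being real, it also solves the conjugate equation. It is therefore a Hermitian form in $\hF(-5/8,1/8;1/4;x)$ and $x^{3/4}\hF(1/8,7/8;7/4;x)$.

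Single-valuedness at $x=0$ makes this form diagonal. By Gauss's connection formulas, the cross terms at $x=1$ cancel only if the second diagonal entry is the first multiplied by
\[
-\frac{\Gamma(1/4)^2\,\Gamma(13/8)\,\Gamma(7/8)}{\Gamma(7/4)^2\,\Gamma(-5/8)\,\Gamma(1/8)}=\mu .
\]
So $q_3/q_2$ is a constant multiple of $f(x)$.

To fix the constant, let $z_3\to z_2$, so that $x\to0$ and $f\to1$. Condition on both points being joined to $\partial U_2$. By the FKG and RSW inequalities, with probability tending to $1$ a black circuit surrounds them within distance $|z_{23}|^{1/2}$. Outside the innermost such circuit, the only conditioning is that the circuit is joined to $\partial U_2$. By (D), we may replace this by the conditioning $z_2\leftrightarrow\partial U_2$. The arm events at $z_1$ and $w$ are independent of this coupling. Hence $q_3/q_2\to1$, and $q_3=q_2f(x)$. In particular, for $n=2,3$,
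\begin{equation}
q_n(\epsilon z;1)=c_2F_n(z)\,\epsilon^{5/4}+O(\epsilon^{9/4}).\label{qn}
\end{equation}
Lemma \ref{reduce} now gives (\ref{Pn}), with
\begin{equation}
{\cal E}_X=\frac{c_2\lim V_X/\nu_\delta}{2\lim S/\nu_\delta^2}\ .\label{EX}
\end{equation}
Equation (\ref{RX}) follows, since $R\to C_1$ on the plane \cite{Camia,ACSW}.

\subsection{Open and periodic boundary conditions}

With open boundaries, conformal covariance makes $\lim V_D/\nu_\delta$ a constant multiple of $\crad(D,0)^{-5/4}$. The constant is negative by (\ref{sizes}). This proves the second formula of (\ref{amp}).

On the torus, $H$ is real and does not depend on $w$. So (\ref{BPZ}) says that ${\cal V}(\Lambda_t)={\cal V}(\Lambda)+o(t)$. Let $E_2$ be the Eisenstein series of weight two. The formula for the first quasi-period, Legendre's relation and the product formula for $\eta$ give, at $t=0$,
\[
\frac{d\omega_1}{dt}=\frac{\pi^2E_2(\tau)}{3\omega_1},\qquad \frac{d\tau}{dt}=-\frac{2\pi i}{\omega_1^2},\qquad \frac{\eta'(\tau)}{\eta(\tau)}=\frac{\pi i}{12}E_2(\tau).
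\]
Therefore $\eta(\tau)^2/\omega_1$ is also stationary at $t=0$. By covariance, ${\cal V}(\Lambda)/|\eta(\tau)^2/\omega_1|^{5/4}$ depends only on $\tau$. Since $t$ is complex and $d\tau/dt\ne0$, this function has zero differential at every $\tau$. It is thus a constant, which is positive by (\ref{sizes}). This proves the first formula of (\ref{amp}).

\section{Points in general and equilateral triangle configurations}

It remains to prove that $\Phi>0$. By (\ref{qn}), $F_3$ is symmetric in the three points. So we may take $(z_1,z_2,z_3)=(1,-\xi,\xi)$, with $z_2z_3$ a shortest side. The parallelogram law then gives $|y|\le1/3$ for $y=\xi^2$.

The quadratic transformation of $\hF(a,b;2b;x)$ turns (\ref{f}) into
\begin{equation}
F_3=|A(y)|^2+\mu|2\xi|^{3/2}|B(y)|^2,\label{quad}
\end{equation}
with $A=\hF(-\frac5{16},\frac3{16};\frac58;y)$ and $B=\hF(\frac1{16},\frac9{16};\frac{11}8;y)$. Write $(1+\xi)^{5/8}=U(y)+\xi W(y)$ and $\theta=|2\xi|^{1/4}<1.037$. Then
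\begin{equation}
\frac{\Phi}{|y|}=|W|^2+\frac{|U|^2-|A|^2}{|y|}+\left(\frac2{\theta^3}-\frac{4\mu|B|^2}{\theta^2}\right).\label{three}
\end{equation}
The four series begin
\begin{eqnarray*}
\fl U=1-\frac{15}{128}y-(0.0318\ldots)y^2-\cdots,\qquad W=\frac58+\frac{55}{1024}y+\cdots,\\
\fl A=1-\frac3{32}y-(0.0235\ldots)y^2-\cdots,\qquad B=1+\frac9{352}y+\cdots.
\end{eqnarray*}
In each series, the coefficients after the constant term have one sign and decreasing modulus. Bounding the tails by geometric series of ratio $1/3$ gives
\[
\fl |W|^2\ge0.357,\qquad |U-A|\le0.0395|y|,\qquad |U|+|A|\le2.11,\qquad \mu|B|^2\le0.547 .
\]
The function $2\theta^{-3}-2.188\,\theta^{-2}$ decreases on $(0,1.037]$ and exceeds $-0.242$ there. So (\ref{three}) is at least $0.357-0.084-0.242>0$. This completes the proof of Theorem \ref{main}.

An equilateral triangle has $y=-1/3$. For side $\Delta$, the series in (\ref{quad}) give $F_3\approx1.4277\Delta^{5/4}$ and $\Phi\approx0.0723\Delta^{5/4}$. So on every torus and in every open domain, in the continuum limit,
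\begin{equation}
\lim_{\Delta\to0}\frac{R^X/C_1-1}{P_2^X/P_2-1}\approx-0.0723,
\end{equation}
with no undetermined constant.

The following comparison with \cite{ZSK} is not part of the proof. It assumes universality, and the CFT prediction $K=\pi\sqrt3\,\gamma(3/4)^2/9\approx0.0691$ of \cite{JPS2}. For $\tau=e^{i\pi/3}$ and $\omega_1=L$, (\ref{RX}) then gives $C_1-R\approx0.029(\Delta/L)^{5/4}$. Add a lattice correction proportional to $\Delta^{-1.43}$, as fitted in \cite{ZSK}.
\begin{itemize}
\item At the maximum of $R$, the lattice term is $1.25/1.43$ times the torus term. For $L=16384$ the reported maximum is at $\Delta=64$, which gives a total deficit of about $5.3\times10^{-5}$. The reported deficit is $5\times10^{-5}$.
\item The deficit at the maximum should decay as $L^{-0.667}$. The reported fit is $L^{-0.674}$.
\end{itemize}

\section{Conclusions}

We have proved that the leading finite-size correction to $P_2$, $P_3$ and $R$ has exponent $5/4$, and found its exact dependence on the triangle, the torus and the domain. The opposite signs seen in \cite{ZSK} have a topological origin, visible in (\ref{defect}). When four alternating arms leave a small region of the plane, exactly one of the two pairs closes up. On a torus both pairs can close, and with an open boundary both can fail to close.

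Our argument does not give the values of $K$ and $K'$. Nor does it reach triangles comparable in size to the torus, so it does not derive the value $1.0132$ measured in \cite{ZSK} at maximal separation.

\section{Appendix. Closed form of $C_1$}

Set $\beta^2=2/3$ and $t=12\beta u$ in the single-integral formula of \cite{ZSK}. It becomes
\begin{eqnarray}
\fl C_1=\frac{\sqrt2\,(3/2)^{1/12}\gamma(1/4)^{3/2}}{\gamma(1/3)^{1/2}\gamma(1/8)}\,e^I,\qquad I=\int_0^\infty\frac{du}u\left[J(u)-\frac12-\frac16e^{-12\beta u}\right],\label{CI}\\
\fl J(u)=\frac{(3+\cosh6u)\cosh4u-4\cosh3u}{2\sinh4u\sinh6u}\nonumber\\
=\frac32\coth3u\coth4u-\coth4u\coth6u-\frac1{\sinh3u\sinh4u}\ .\nonumber
\end{eqnarray}
(The preprint of \cite{ZSK} prints a minus sign before $J$. The product of $\Upsilon$ functions from which it is derived gives a plus sign, as convergence requires.)

Write $J-\frac12=\sum_{n\ge1}a_ne^{-nu}$. Let $\chi_3,\chi_4,\chi_8$ be the odd primitive Dirichlet characters modulo $3,4,8$. Multiplying out the geometric series gives
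\begin{eqnarray*}
a_n=-\frac n6-\frac43\chi_3(n)+\frac12\chi_4(n)+\chi_8(n)\qquad(n\mbox{ odd}),\\
a_{2m}=\frac m2+\chi_3(m)-\frac32\chi_4(m)-\frac23\Big[\frac m2-\chi_3\Big(\frac m2\Big)\Big],
\end{eqnarray*}
where the last bracket is present only for even $m$. Put $y=2^{-s}$ and $L_q=L(s,\chi_q)$. The Dirichlet series ${\cal D}(s)=\sum a_nn^{-s}$ is then
\[
\fl {\cal D}(s)=\frac{(1-y)(4y-1)}6\,\zeta(s-1)+\frac{2y^2-y-4}3L_3+\frac{1-3y}2L_4+L_8 .
\]
At $s=0$ the three $L$-functions equal $1/3$, $1/2$ and $1$, so ${\cal D}(0)=1/6$. A Mellin transform gives
\[
I=\lim_{s\to0}\Gamma(s)\Big[{\cal D}(s)-\frac16(12\beta)^{-s}\Big]={\cal D}'(0)+\frac1{12}\ln96 .
\]
The coefficient of $\zeta(s-1)$ vanishes at $s=0$, so $\zeta'(-1)$ does not appear. Using $\zeta(-1)=-1/12$, we get
\[
{\cal D}'(0)=\frac38\ln2-L_3'(0)-L_4'(0)+L_8'(0).
\]
Lerch's formula $L_q'(0)=\sum_{a=1}^{q-1}\chi_q(a)\ln\Gamma(a/q)-L_q(0)\ln q$ now yields
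\[
e^I=2^{-29/24}\,3^{5/12}\,\frac{\gamma(1/8)\gamma(3/8)}{\gamma(1/3)\gamma(1/4)}\ .
\]
Substituting in (\ref{CI}) proves (\ref{C1}). Its value, $1.02201\ldots$, agrees with the numerical integration in \cite{ZSK}.

\end{document}
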